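# MECHANICS AS GEOMETRY: HERTZ'S PROPOSAL FOR AN ARBITRARY LAW OF FORCE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Hertz proposed that force is only the visible effect of concealed masses moving under constraints. The classical form of this idea yields Lagrangian forces alone, and needs specially chosen concealed momenta. Non-holonomic constraints remove both restrictions. On any compact range of positions and velocities, every smooth law of force, friction included, holds exactly on an invariant manifold of a finite force-free system of masses, flywheels and tops. Almost every motion of the given energy approaches this manifold exponentially. The number of concealed coordinates which cannot be ignored is exactly $n$ for a generic law in $n$ dimensions. For laws polynomial in the velocities one suffices and may be necessary, and none is needed if the law has an ellipsoidal speed limit.

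## 1. Introduction

Heinrich Hertz (1857–1894) admitted a single law of motion: a system of masses, subject to constraints linear in the velocities, follows its straightest path at uniform speed. What we call force was to be the reaction on the visible masses of others which we do not see. In his survey *Mechanics as Geometry?*, Charap explains how a potential can arise in this way from kinosthenic coordinates, those absent from the Lagrangian, and he doubts that the proposal can be maintained. My purpose is to find out how far it can.

The classical construction goes back to Routh (1831–1907), and was put in geometric form by Eisenhart (1876–1965). For $V>0$, the geodesics of $g+(d\varphi+\mathsf A)^2/2V$ with momentum $p_\varphi=1$ project onto the motions with Lagrangian $\frac12 g(\dot q,\dot q)+\mathsf A(\dot q)-V$. This has two shortcomings. It gives only Lagrangian forces, and the concealed momentum must be set to the right value beforehand. Friction is customarily obtained from infinitely many concealed oscillators, as by Caldeira and Leggett. Lützen gives the history of Hertz's own attempt.

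In our own time Tao has shown that any flow on a compact manifold, once multiplied by the rotation of a circle, can be embedded in the motion of a particle in a potential well. Torres de Lizaur has embedded every polynomial vector field on a sphere in a quadratic system which conserves energy, and hence, by another theorem of Tao, in the motion of an ideal fluid. In these results the prescribed dynamics lives on an invariant submanifold, and nothing draws other motions towards it. For a holonomic system with compact configuration space, Poincaré's recurrence theorem forbids almost all of them to approach it. Attraction has been arranged by other means: by Kvalheim with feedback forces, and by Cai and Pogudin for equilibria of quadratic systems which need not conserve energy.

But Hertz allowed non-holonomic constraints, and the sleigh of Chaplygin (1869–1942) and the top of Suslov show that these can produce attractors (see García-Naranjo, Ortega and Ureña). I shall prove that they can produce any law of force. Theorem 1, in Section 2.5, constructs a finite force-free system whose visible part obeys the given law exactly on an invariant manifold. Almost every motion of the given energy converges to a motion on that manifold, as fast as we please. Only the total energy has to be chosen. Theorems 2, 3 and 4 then show what the construction cannot do without: something more than kinosthenic coordinates, a speed limit if the whole concealed configuration is to be ignorable, and $n$ non-ignorable concealed coordinates for a generic law.

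Two ideas are borrowed. That a quadratic system conserving energy is a superposition of gyroscopic triplets is due to Obukhov, and the same elements are Tao's "rotor" and "pump" gates. That a polynomial flow on a sphere becomes quadratic when the sphere is placed in a representation of the rotation group is due to Torres de Lizaur. The main new step is to make such a sphere attract almost everything, while keeping the equations quadratic and the energy constant.

## 2. Force from Concealed Motion

Let $q\in\mathbb R^n$ be the Cartesian coordinates of the visible masses, and $v$ their velocities. A *law of force* is an equation
$$\ddot q=F(q,\dot q)\tag{1}$$
with $F$ smooth. Its vector field is $X_F=v\cdot\partial_q+F\cdot\partial_v$. The law is *polynomial* if $F$ is a polynomial in $v$ with coefficients smooth in $q$. I write $C_b^\infty$ for the smooth functions which are bounded together with each of their derivatives.

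A *Hertz system* has a configuration space $B\times G$, where $B\subset\mathbb R^{n+m}$ is open, with coordinates $b=(q,\sigma)$, and $G$ is a Lie group. It has a positive definite kinetic energy $T$ and constraints of constant rank, linear and homogeneous in the velocities. Both are smooth, independent of time, and invariant under left translation in $G$. There are no applied forces.

The concealed configuration in $G$ is thus *ignorable*, while the $m$ concealed coordinates $\sigma$ are *non-ignorable*. When $G$ is abelian its coordinates are kinosthenic.

### *2.1. The Straightest Path*

Fix an energy $E>0$, and use the metric $\langle\,,\rangle$ whose quadratic form is $T/E$. Locally in $B$, choose an invariant orthonormal frame $e_1,\dots,e_M$ for the allowed velocities, and write the velocity as $\sum y_ie_i$.

Hertz's law, which is D'Alembert's principle without forces, says that the covariant acceleration is orthogonal to each $e_i$. This gives $\dot y_i=\sum\langle\nabla_{e_j}e_i,e_k\rangle y_jy_k$. We may subtract $\langle\nabla_{e_i}e_j,e_k\rangle$ from the coefficient, since it is antisymmetric in $j,k$. The equations of motion are then
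$$\dot b=\rho(b)y,\qquad \dot y_i=\sum_{j,k}\Gamma_{ijk}(b)\,y_jy_k,\tag{2}$$
where the columns of $\rho$ are the projections of the $e_i$ to $B$, and
$$\Gamma_{ijk}=\langle[e_j,e_i],e_k\rangle=-\Gamma_{jik}.\tag{3}$$
A *state* will mean a pair $(b,y)$ of energy $E$, that is, with $|y|=1$. Its *visible state* is $(q,\dot q)$.

The system *reproduces* the law on an open set $\mathcal O$ of visible states if there is a smooth map $\Psi$, assigning to each $\zeta\in\mathcal O$ a state with visible state $\zeta$, which carries solutions of Eq.(1) into solutions of Eq.(2). This weak, local property is all that the negative results will assume.

### *2.2. Tops and Flywheels*

Suppose conversely that $\rho$ and $\Gamma$ are given in $C_b^\infty(\mathbb R^{n+m})$, with $\Gamma_{ijk}=-\Gamma_{jik}$. We shall build a system which obeys Eq.(2).

Let the $\sigma$ be the positions of $m$ concealed masses on lines. Let $\mu$ be the diagonal matrix of all the masses attached to $b$, chosen at will. Take $E$ so large that $\rho^T\mu\rho\le E/2$, and put $R=(E-\rho^T\mu\rho)^{1/2}$. Introduce $M$ flywheels with angles $\varphi$ and moment of inertia $J$. Define $y$ by the first of the equations
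$$\sqrt J\,\dot\varphi=R(b)y,\qquad \dot b=\rho(b)y,\tag{4}$$
and impose the second as a constraint.

These parts have kinetic energy $\frac12E|y|^2$. For a virtual displacement $\delta y$, their contribution to D'Alembert's sum is
$$E\,\delta y\cdot\dot y+\delta y\cdot(\rho^T\mu\dot\rho+R\dot R)y
=E\,\delta y\cdot\dot y+2E\sum\Gamma^0_{ijk}\,\delta y_i\,y_jy_k .\tag{5}$$
Here we have used $\dot b=\rho y$ to define $\Gamma^0\in C_b^\infty$. It is antisymmetric in $i,j$, because $\rho^T\mu\rho+R^2$ is constant. Put $\gamma=\Gamma+\Gamma^0$.

For each $i<j$ and each $k$, add a symmetric top with fixed centre and inertia tensor $\mathbb I={\rm diag}(I,I,I/2)$. Constrain its angular velocity, referred to the body axes, by
$$\omega=\kappa\,(y_i,\;y_j,\;\gamma_{ijk}(b)\,y_k),\qquad I=4E\kappa^{-3}.\tag{6}$$
By Euler's equations it contributes $\delta\omega\cdot(\mathbb I\dot\omega+\omega\times\mathbb I\omega)$. The gyroscopic part of this is
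$$-\tfrac12I\omega_3(\omega_2\,\delta\omega_1-\omega_1\,\delta\omega_2)
=-2E\gamma_{ijk}\,y_k\,(y_j\,\delta y_i-y_i\,\delta y_j).\tag{7}$$

The tops together have kinetic energy $\frac12\sum D_i(b)y_i^2$, with $D_i=O(E/\kappa)$ uniformly in $b$. Choose $\kappa$ so large that $D_i\le E/2$, and add $M$ further flywheels constrained by $\sqrt J\dot\varphi'_i=(E-D_i)^{1/2}y_i$.

Each component of angular velocity in this second group has the form $a(b)y_i$, for a single index $i$. For each $i$, the sum of the corresponding $a^2$, weighted by the moments of inertia, is the constant $E$. The terms in $\dot a$ therefore cancel, and the acceleration terms of the group add up to $E\,\delta y\cdot\dot y$.

Altogether $T=E|y|^2$, and D'Alembert's principle reads
$$2E\Bigl[\delta y\cdot\dot y+\sum(\Gamma^0_{ijk}-\gamma_{ijk})\,\delta y_i\,y_jy_k\Bigr]=0,$$
which is Eq.(2). Call a Hertz system of this kind a *machine*. Its group $G$ is a product of circles and copies of $SO(3)$.

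**Proposition 1.** *Every system of the form Eq.(2), with coefficients in $C_b^\infty$ and $\Gamma_{ijk}=-\Gamma_{jik}$, is that of a machine. The visible masses may be prescribed, and the concealed masses and moments of inertia may be made arbitrarily small.*

### *2.3. A Sphere of Steady Motions*

Fix integers $N\ge1$ and $d\ge2$. Let
$$y=(x,\;z,\;w_2,\dots,w_d,\;\eta),\qquad x\in\mathbb R,\quad z\in\mathbb R^{N+1},\quad w_j\in(\mathbb R^{N+1})^{\otimes j},\quad\eta\in\mathbb R^{n+m}.$$
Write $w=(w_2,\dots,w_d)$, and set $w_1=z$, $w_{d+1}=0$. Let $\iota_z$ be the adjoint of tensor multiplication on the left by $z$. For a small parameter $\varepsilon$, define a vector field $Y$ by
$$\begin{aligned}
\dot x&=|w|^2+|\eta|^2-\varepsilon|z|^2,\\
\dot z&=\varepsilon xz-\iota_zw_2,\\
\dot w_j&=-xw_j+z\otimes w_{j-1}-\iota_zw_{j+1}\qquad(2\le j\le d),\\
\dot\eta&=-x\eta .
\end{aligned}\tag{8}$$

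The terms containing $z\otimes$ and $\iota_z$ come from an antisymmetric operator on $(w_1,\dots,w_d)$, linear in $z$. The others are $(e_xa^T-ae_x^T)y$, where $e_x$ is the unit vector along $x$ and $a=(0,-\varepsilon z,w,\eta)$. So $Y$ has the form required in Eq.(2), and we may confine it to $|y|=1$. It commutes with $O(N+1)$, acting on tensors in the usual way and trivially on $x$ and $\eta$. The poles $x=\pm1$ are equilibria.

*Near the north pole.* I use the centre manifold theorem in the following form (see Vanderbauwhede). Suppose that a smooth vector field vanishes at the origin, has linear part $0\oplus(-1)$ there, and commutes with a compact group of orthogonal maps. Then near the origin there is a $C^3$ graph over the kernel and tangent to it. The graph is locally invariant under the flow, is invariant under the group, and contains all nearby equilibria. Any solution which stays sufficiently near the origin for all $t\ge0$ differs, for large $t$, by $O(e^{-t/2})$ from a solution on the graph.

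Apply this at $x=1$, $\varepsilon=0$, with coordinates $(z,\varepsilon;w,\eta)$ and $\dot\varepsilon=0$. The graph is $(w,\eta)=H(z,\varepsilon)$, with $H(0,\varepsilon)=0$. Its invariance, taken to second order, gives
$$w_2=z\otimes z+O\bigl((|z|+|\varepsilon|)^3\bigr).$$
By symmetry the motion on the graph is radial. For $z=ru$ with $|u|=1$, it is
$$\dot u=0,\qquad\dot r=rf(r,\varepsilon),\qquad f=\varepsilon x-\langle u\otimes u,w_2\rangle .\tag{9}$$

The function $f$ is $C^3$, independent of $u$, and even in $r$. It has $f(0,\varepsilon)=\varepsilon$ and $f_{rr}(0,0)=-2$. Hence $f_{rr}<-1$ on a fixed box $|r|\le r_0$, $|\varepsilon|\le\varepsilon_0$. For small $\varepsilon>0$ it follows that $f$ has exactly one zero $r_\varepsilon$ in $(0,r_0]$, that $r_\varepsilon\le\sqrt{2\varepsilon}$, and that $f_r<0$ there. Every solution of Eq.(9) with $0<r\le r_0$ tends exponentially to $r_\varepsilon$.

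The points of the graph with $r=r_\varepsilon$ form a sphere $\mathcal A$ of equilibria. On it $x$ is a constant $x_*>0$, and $\eta=0$. Given $x_*$ and $z$, the equilibrium equations for $w$ are linear, with matrix $-x_*$ plus an antisymmetric matrix. They therefore have just one solution.

To find it, try $w_j=a_ju^{\otimes j}$. We need
$$a_{j-1}=a_{j+1}+(x_*/r_\varepsilon)\,a_j\quad(2\le j\le d),\qquad a_{d+1}=0,\qquad a_1=r_\varepsilon .$$
Running the recursion downwards from $a_d=1$, and then rescaling, gives a solution with every $a_j$ positive. Thus $\mathcal A$ consists of the points
$$y_*(u)=(x_*,\;a_1u,\;a_2u^{\otimes2},\dots,a_du^{\otimes d},\;0),\qquad u\in S^N.\tag{10}$$
The linearisation at such a point vanishes along $\mathcal A$. Its other eigenvalues are $r_\varepsilon f_r<0$ and a cluster near $-1$.

For $\varepsilon>0$ the north pole is a hyperbolic saddle, unstable in the directions $z$. The invariant set $z=0$ is tangent to its stable space, so only orbits in that set tend to the pole. Every other orbit which stays near the pole for all large $t$ converges to a point of $\mathcal A$. The error is $O(e^{-\alpha t})$, where $\alpha>0$ is any number less than both $\frac12$ and $r_\varepsilon|f_r|$.

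*The rest of the sphere.* At the south pole, for $\varepsilon=0$, the divergence of $Y$ on the unit sphere equals the number of components of $(w,\eta)$, and so is positive. Choose a small $\tau>0$ such that, for all small $\varepsilon$, the divergence is positive on the cap $x\le-1+\tau$, and the preceding analysis applies to the cap $x\ge1-2\tau$.

Let $S$ be the closed set of points whose forward orbits stay in the southern cap. The flow maps $S$ into itself and strictly expands volume there. Hence $S$ has measure zero.

When $\varepsilon=0$ we have $\dot x\ge0$. If $x$ is constant for an interval of time, then $w=\eta=0$ during that interval, so $\dot w_2=z\otimes z$ vanishes and we are at a pole. By compactness, the time-one map increases $x$ by at least a fixed positive amount on $|x|\le1-\tau$. This remains true for small $\varepsilon$, and we fix such an $\varepsilon$ with $0<\varepsilon<\tau/2$.

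Now follow an orbit starting outside $S$, at unit intervals from a time when $x>-1+\tau$. After finitely many steps $x>1-\tau$. Since $\dot x\ge-\varepsilon$, the later values at these times are at least $1-\tau-\varepsilon$, and those at intermediate times are at least $1-2\tau$. The orbit therefore stays in the northern cap.

**Proposition 2.** *For small $\varepsilon>0$ there is an $\alpha>0$ such that every orbit of Eq.(8) on $|y|=1$, starting outside the closed null set $S\cup\{z=0\}$, converges to one of the points $y_*(u)$ with error $O(e^{-\alpha t})$.*

### *2.4. Steering by Rotations*

Consider a flow on $\mathbb R^{n+m}\times S^N$,
$$\dot b=P(b,u),\qquad\dot u=W(b,u).\tag{11}$$
Suppose that $P$ and $W$ are polynomials in $u$ with coefficients in $C_b^\infty$, and that $u\cdot W=0$ for $|u|=1$. Take $d\ge2$ greater than their degrees.

No coefficient in Eq.(10) vanishes. Every monomial in $u$ of degree at most $d$ is therefore a constant multiple of one of the components $x,z,w$ of $y_*(u)$. On replacing monomials by these multiples, we obtain a matrix $\rho_0(b)$, and an antisymmetric matrix $\Omega(b,y)$ linear in $y$, such that
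$$\rho_0(b)\,y_*(u)=P,\qquad\Omega(b,y_*(u))=Wu^T-uW^T.\tag{12}$$
In particular $\Omega(b,y_*(u))\,u=W$. Let a circumflex denote the action on $y$ of a rotation of $\mathbb R^{N+1}$, or of its generator. For a constant $\Lambda>0$, set
$$\dot b=\rho_0(b)y+\eta,\qquad\dot y=\Lambda Y(y)+\hat\Omega(b,y)\,y.\tag{13}$$

By Proposition 1 these are the equations of a machine. Their solutions exist for all time. Because of the term $\eta$, the constraints place no restriction on $\dot b$ by itself. The manifold $\Sigma=\mathbb R^{n+m}\times\mathcal A$ is invariant, and the motion on it is exactly Eq.(11).

Along any solution, define a rotation $g(t)$ by $\dot g=\Omega(b,y)g$ and $g(0)=1$. Since $Y$ commutes with rotations, $\tilde y=\hat g^{-1}y$ satisfies
$$\dot{\tilde y}=\Lambda Y(\tilde y).\tag{14}$$
The steering has dropped out altogether. If $y(0)$ lies outside the null set of Proposition 2, then $\tilde y$ tends to some $y_*(u_0)$. With $u(t)=g(t)u_0$ we have
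$$y=y_*(u)+O(e^{-\alpha\Lambda t}),$$
and $\zeta=(b,u)$ satisfies Eq.(11) up to an error $O(e^{-\alpha\Lambda t})$.

It remains to pass from this approximate solution to an exact one. The flow $\phi_t$ of Eq.(11) has $\|D\phi_t\|\le e^{L|t|}$, for a constant $L$ independent of $\Lambda$. Given $\lambda>0$, choose $\alpha\Lambda=2L+\lambda$. The curve $\phi_{-t}\zeta(t)$ then has speed $O(e^{-(L+\lambda)t})$, so it converges to a point $\zeta_*$ with an error of that order. Applying $\phi_t$ gives
$${\rm dist}\,(\zeta(t),\phi_t\zeta_*)=O(e^{-\lambda t}).\tag{15}$$

**Proposition 3.** *Given Eq.(11) and $\lambda>0$, there is a machine with an invariant manifold on which the motion is exactly Eq.(11). Every motion starting outside a closed null set of states differs by $O(e^{-\lambda t})$ from a motion on that manifold.*

### *2.5. The Elimination of Force*

We now put three classes of laws into the form of Eq.(11). For each we specify the number $m$ and a set $K$ of visible states.

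**(i) Polynomial laws with an ellipsoidal speed limit; $m=0$.** Let $F$ be polynomial with coefficients in $C_b^\infty$. Suppose that $X_F$ is tangent to the boundary of
$$K=\{(q,v):v=v_0(q)+A(q)\xi,\ |\xi|\le1\},\qquad v_0,\,A,\,A^{-1}\in C_b^\infty .$$
In the variables $(q,\xi)$ the law reads $\dot\xi=\Phi(q,\xi)$, with $\Phi$ polynomial in $\xi$ and $\xi\cdot\Phi=0$ for $|\xi|=1$.

Divide $\xi\cdot\Phi$ by $1-|\xi|^2$, as polynomials in $\xi_1$. The remainder is at most linear in $\xi_1$ and vanishes on the sphere, so it is zero. Thus $\xi\cdot\Phi=(1-|\xi|^2)\ell(q,\xi)$, where $\ell$ is a polynomial with coefficients in $C_b^\infty$. With $u=(\xi,s)\in S^n$, take
$$P=v_0+A\xi,\qquad W=(\Phi,\,-\ell s).\tag{16}$$
Then $u\cdot W=0$ on the sphere, and both hemispheres carry the given law.

This class contains the motions with energy at most $E_0$ in a potential $V$ and a magnetic field, both in $C_b^\infty$, for any $E_0>\sup V$. For any polynomial law $F_0$ with coefficients in $C_b^\infty$, it also contains
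$$(1-|v|^2/c^2)\,F_0\qquad\hbox{and}\qquad F_0-(v\cdot F_0)\,v/c^2 .$$

**(ii) All polynomial laws; $m=1$.** Let $F=\psi(|v|^2)F_0$, where $F_0$ is polynomial with coefficients in $C_b^\infty$ and $\psi$ is a smooth cut-off of compact support. Choose $c$ so that $\psi$ vanishes on $[c^2/2,\infty)$, and let $K=\{|v|\le c\}$.

Put $\chi(\sigma)=\psi(c^2\sigma)/(1-\sigma)$, which is smooth and of compact support. Let $\beta\in C_b^\infty(\mathbb R)$ be non-decreasing, with $\beta(\sigma)=\sigma$ on $[-1,2]$. With $u=(\xi,s)\in S^n$ and a constant $\nu>0$, take
$$\begin{aligned}
\dot q&=c\,\xi, &\dot\xi&=\Phi:=c^{-1}\chi(\sigma)(1-|\xi|^2)F_0(q,c\xi),\\
\dot\sigma&=2\xi\cdot\Phi-\nu\bigl(\beta(\sigma)-|\xi|^2\bigr),\qquad &\dot s&=-c^{-1}\chi(\sigma)\,s\,\xi\cdot F_0(q,c\xi).
\end{aligned}\tag{17}$$

The discrepancy $e=\sigma-|\xi|^2$ obeys $\dot e=-\nu e$ when $|e|\le1$. When $|e|>1$, its modulus decreases at a rate of at least $\nu$. So $e=O(e^{-\nu t})$ on every orbit, and the set $\sigma=|\xi|^2$ is invariant. On that set $\ddot q=\psi(|v|^2)F_0$ exactly.

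The flow on that set, in the coordinates $(q,u)$, does not depend on $\nu$. Let $L_0$ be its constant of expansion, and choose $\nu=2L_0+\lambda$. The argument for Eq.(15) shows that every solution of Eq.(17) differs by $O(e^{-\lambda t})$ from one with $\sigma=|\xi|^2$. In this case $\Sigma$ will mean the part of the invariant manifold where $\sigma=|\xi|^2$.

**(iii) All smooth laws; $m=n$.** Let $F\in C_b^\infty$ vanish for $|v|\ge c/2$, and let $K=\{|v_i|\le c\ \hbox{for all }i\}$. Take $N=1$, $W=0$ and
$$\dot q_i=v_i:=c\sin\sigma_i,\qquad\dot\sigma_i=\frac{F_i(q,v)}{c\cos\sigma_i}.\tag{18}$$
The quotient is defined to be zero where $\cos\sigma_i=0$. It belongs to $C_b^\infty$, since $|\cos\sigma_i|\ge\sqrt3/2$ wherever $F\ne0$. Differentiating the first equation gives $\ddot q=F$.

Propositions 1 and 3 now give the main result.

**Theorem 1.** *Let $F$, $K$ and $m$ be as in (i), (ii) or (iii), and let $\lambda>0$. There exist a force-free machine with $m$ non-ignorable concealed coordinates, an energy $E$, and an invariant manifold $\Sigma$ of states of that energy, with the following properties.*

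*(A) The visible parts of the motions on $\Sigma$ are precisely the solutions of $\ddot q=F(q,\dot q)$ lying in $K$.*

*(B) Every motion starting in an open set of full measure in the energy level differs by $O(e^{-\lambda t})$ from a motion on $\Sigma$. In particular there is an exact solution $q_*$ of the law with*
$$|q-q_*|+|\dot q-\dot q_*|+|\ddot q-\ddot q_*|=O(e^{-\lambda t}).$$

*(C) The visible masses may be prescribed, and the constraints allow every visible velocity. The concealed masses and moments of inertia may be arbitrarily small.*

The estimate in (B) follows because $\dot q$ and $\ddot q$ are Lipschitz functions of the state.

On any compact set of visible states, every smooth law agrees with one of class (iii), and every polynomial law with one of class (ii). Each machine also reproduces its law on the interior of $K$, in the sense of Section 2.1. For this, take $s>0$ in the first two cases, and $|\sigma_i|<\pi/2$ with $u$ fixed in the third.

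### *2.6. Kinosthenic Variables Alone*

One may ask whether the tops are needed. Suppose that $m=0$, that $G$ is abelian, and that the constraints allow every visible velocity. Suppose that the system reproduces a polynomial law near a rest point $(q_0,0)$, and that the corresponding state is a *non-degenerate* equilibrium: the linearisation of Eq.(2) within the energy level is invertible.

Non-degeneracy says that the equilibrium is not the result of tuning a concealed constant. The machines of case (i) have this property over every non-degenerate rest point inside $K$. Indeed $\Omega=0$ there, and the linearisation is block triangular. One block is that of the law, and the other is the normal part of $\Lambda\,DY$.

Choose the frame so that $y=(y',p)$, where the $M-n$ components $p$ belong to the kernel of $\rho$. The corresponding frame fields are invariant and tangent to the abelian group, so they commute. By Eq.(3), $\dot p$ vanishes when $y'=0$, and so does $\dot q$.

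At the equilibrium the differentials of $\dot q$ and $\dot p$ are therefore combinations of the $n$ forms $dy'$. Allowing for the $n$ remaining components $\dot y'$, the linearisation has rank at most $2n$. The energy level has dimension $n+M-1$, so $M\le n+1$. Since $|y|=1$ and $y'=0$ at the equilibrium, $M=n+1$.

Now $y'$ is linear in $v$, and $p=\pm(1-|y'|^2)^{1/2}$. The acceleration is a quadratic form in $(v,p)$, so
$$F=F_2(q)(v,v)+p\,F_1(q)v+p^2F_0(q).\tag{19}$$
But $p$ is not a rational function of $v$, whereas $F$ and $p^2$ are polynomials. Hence $F_1=0$.

**Theorem 2.** *Suppose that all the concealed coordinates are kinosthenic and every visible velocity is allowed. A polynomial law reproduced near a rest point, with a non-degenerate equilibrium, is then even in the velocities and of degree at most two. In particular it contains no linear friction and no magnetic term.*

### *2.7. The Speed Limit and Jouanolou's Equations*

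Next let $m=0$, with $G$ any Lie group, and suppose that a polynomial law is reproduced on an open set $\mathcal O$. We shall find that the law must have an algebraic speed limit. The facts used about semialgebraic sets are in the book of Bochnak, Coste and Roy.

The coefficients of $\rho$, $\Gamma$ and $F$ are merely smooth, so we first choose a good base point. They and all their derivatives generate a countable ring $\mathcal R$ of functions of $q$. The boundary of the zero set of each member is closed and nowhere dense. By Baire's theorem there is a point $q_0$, in the projection of $\mathcal O$, lying on none of these boundaries.

Each member of $\mathcal R$ is then either non-zero at $q_0$, or zero on a neighbourhood of it. The quotients of the germs at $q_0$ thus form a field $\mathbb K$ of smooth germs. This field is closed under differentiation, and evaluation at $q_0$ embeds it in $\mathbb R$.

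Let $Z$ be the vector field of Eq.(2), and put
$$\Delta=Z(\rho y)-F(q,\rho y).$$
This measures the failure of the law. By Hilbert's basis theorem, the ideal of $\mathbb K[y]$ generated by the components of all the $Z^j\Delta$ is generated by those with $j\le j_0$, for some $j_0$. So while $q$ stays in a small neighbourhood $U$ of $q_0$, these finitely many quantities obey a homogeneous linear differential equation along every motion.

The set of states where they all vanish is consequently invariant in both directions of time. The law holds on it, and it contains the image of $\Psi$ over $U$. Let $K$ be the set of its visible states. Because $|y|=1$, the set $K$ is closed in $U\times\mathbb R^n$, has compact fibres, and is invariant under $X_F$ while $q\in U$. Its fibre $K_{q_0}$ has non-empty interior.

By the Tarski–Seidenberg theorem, $K$ is described by the signs of finitely many polynomials in $\mathcal R[v]$. After shrinking $U$, we may replace these by non-constant irreducible polynomials $h_1,\dots,h_t\in\mathbb K[v]$, no two of them proportional. Their product is square-free over $\mathbb K$, and hence over $\mathbb R$. Its singular zeros at $q=q_0$ therefore form a set of dimension at most $n-2$.

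The boundary of $K_{q_0}$ has dimension $n-1$. So it contains a point at which exactly one of the polynomials, say $h$, vanishes, and $\partial_vh\ne0$. Near this point $K$ is closed and is determined by the sign of $h$. Its boundary there must be the hypersurface $h=0$.

The boundary of an invariant set is invariant, so $X_Fh$ vanishes on that hypersurface. Thus $h$ and $X_Fh$, evaluated at $q_0$, have a common zero set of dimension $n-1$. They have a common factor over $\mathbb R$, and hence over $\mathbb K$. Since $h$ is irreducible,
$$X_Fh=\ell h\quad\hbox{for some }\ell\in\mathbb K[v].\tag{20}$$

This condition can fail. For a single particle in space, take
$$\ddot q_1=\dot q_3^{\,3},\qquad\ddot q_2=\dot q_1^{\,3},\qquad\ddot q_3=\dot q_2^{\,3}.\tag{21}$$
The term $v\cdot\partial_q$ raises the degree in $v$ by at most one, and $F\cdot\partial_v$ raises it by two. The terms of highest degree in Eq.(20) would therefore show that the leading form of $h$ at $q_0$ divides its own derivative along
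$$v_3^3\,\partial_{v_1}+v_1^3\,\partial_{v_2}+v_2^3\,\partial_{v_3}.$$
Jouanolou's theorem (for another proof see Żołądek) says that no non-constant polynomial has this property, for the exponent $3$ or any other exponent at least $2$.

**Theorem 3.** *If a polynomial law is reproduced with $m=0$, then over some open set of positions it has a closed invariant set with non-empty interior and bounded semialgebraic fibres. Part of the boundary of this set is given by a polynomial $h$ satisfying Eq.(20). The law Eq.(21) cannot be reproduced with $m=0$ on any open set, by any Hertz system. Thus $m=1$ is optimal in case (ii) of Theorem 1.*

### *2.8. The Generic Law of Force*

Finally, suppose that a Hertz system with $m<n$ reproduces a smooth law on an open set. Choose in that set a point $\zeta_0$ with rational coordinates and $v_1\ne0$. Let $\Pi$ be the hyperplane through $\zeta_0$ on which $q_1$ is constant. It has dimension $2n-1$ and is transverse to $X_F$.

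For $\zeta\in\Pi$, let $\theta(t,\zeta)$ be the visible state at time $t$ of the motion which starts at $\Psi(\zeta)$. Then $\theta$ is a local diffeomorphism at $(0,\zeta_0)$, and
$$X_F=(\partial_t\theta)\circ\theta^{-1}.\tag{22}$$

The $(r+1)$-jet of $\theta$ is a polynomial in two sets of data. One is the $(r+1)$-jet of $\Psi|_\Pi$ at $\zeta_0$. The other consists of the $(r+1)$-jets of $\rho$ and $\Gamma$ at the corresponding point $b$. By Eq.(22), the $r$-jet of $F$ at $\zeta_0$ is a smooth function of these data, on the open set where $D\theta$ is invertible.

For fixed $M$, the number of the data is
$$O(r^{2n-1})+O(r^{n+m})=O(r^{2n-1}).$$
The space of $r$-jets of $F$ has dimension $n\binom{r+2n}{2n}$, which grows like $r^{2n}$. For large $r$, the jets which can occur therefore lie in a countable union of compact sets of measure zero.

The map from $F\in C^\infty(\mathbb R^{2n},\mathbb R^n)$ to its jet at $\zeta_0$ is continuous and open. So the laws with such jets form a meagre set. There are only countably many choices of $\zeta_0$, $M$ and $m$, and the union of these sets is still meagre.

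**Theorem 4.** *For $F$ in a residual subset of $C^\infty(\mathbb R^{2n},\mathbb R^n)$, no Hertz system with $m<n$ reproduces the law on any open set, however large the group $G$. Thus $m=n$ is optimal in case (iii) of Theorem 1.*

## 3. Reversibility and Scale

It may seem strange that a reversible system should display friction. Reversing all the velocities carries $\Sigma$ into a second invariant manifold, on which the time-reversed law holds. That manifold repels. Almost every motion approaches it in the remote past, and approaches $\Sigma$ in the future. The direction of time is thus supplied by finitely many concealed bodies, with the energy strictly conserved.

The construction also has a consequence when there are no coordinates $b$. Proposition 3 then says that every polynomial vector field on a sphere is the flow on an invariant manifold of a homogeneous quadratic system conserving energy, and that this manifold attracts almost all of its energy level. This strengthens the embedding of Torres de Lizaur. The system is that of finitely many tops and flywheels with constant constraints of Suslov's kind.

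The dependence on the total energy cannot be removed. In any force-free system, multiplying all the velocities by a positive constant $a$ changes the law $F(q,v)$ into $a^2F(q,v/a)$. To choose $E$ is merely to choose the unit of time.

Some questions remain. Theorem 3 shows that an algebraic speed limit is necessary when $m=0$, but I have proved sufficiency only for ellipsoidal limits. I have made no attempt to economise on the ignorable bodies. The constraints are of the general linear kind which Hertz allowed, and I have not required them to join only neighbouring masses, or to be invariant under rigid motions of space.

Charap's doubt is therefore borne out, in the sense of Theorem 2, for kinosthenic variables alone. With non-holonomic constraints and concealed tops, every smooth law of force is, on any compact range of states, the visible part of a straightest path.
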